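\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\vol}[1]{\mathrm{vol}_{X|#1}}
\newcommand{\Bp}{\mathbb{B}_{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Matsumura's criterion for Zariski decompositions]
{An elementary proof of Matsumura's criterion for Zariski decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumura proved that a big divisor on a smooth projective variety has a Zariski decomposition exactly when its restricted volume is a numerical invariant of the subvariety. We give a short proof using only the basic theory of linear systems. It needs no multiplier ideals, $L^2$ methods, Fujita approximation or continuity of restricted volumes. With Demailly's regularization theorem, the same plan proves the criterion for transcendental classes.
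\end{abstract}

\maketitle

\section{Introduction}

We fix a smooth complex projective variety $X$ of dimension $n$ and a big divisor $D$ on it. Subvarieties and curves are reduced and irreducible. For a subvariety $V$ of dimension $d$, let $H^0(X|V,kD)$ be the image of $H^0(X,\OO_X(kD))$ in $H^0(V,\OO_V(kD))$. Its growth is measured by the restricted volume
\[
\vol{V}(D):=\limsup_{k\to\infty}\frac{\dim H^0(X|V,kD)}{k^d/d!}.
\]
The theory of this invariant was developed in \cite{ELMNP09} and \cite{BFJ09}. It works best when $V$ does not lie in the augmented base locus $\Bp(D)$, which is the intersection of the supports of the effective $\RR$-divisors $E$ such that $D-E$ is ample.

A \emph{Zariski decomposition} is an expression $D=P+N$ in $\RR$-divisors, with $P$ nef and $N$ effective, such that the inclusion $H^0(X,\OO_X(\lfloor kP\rfloor))\to H^0(X,\OO_X(kD))$ is onto for all $k>0$. As $\lfloor kP\rfloor=kD-\lceil kN\rceil$, the last requirement says that
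\begin{equation}\label{fixed}
G\geq kN\qquad\text{for all }k>0\text{ and all }G\in|kD|.
\end{equation}
Matsumura found that restricted volumes decide whether such a decomposition exists.

\begin{theo}[{\cite[Theorem 1.1]{Mat13}}]\label{main}
For a big divisor $D$ on $X$, the following are equivalent.

$(1)$ $D$ has a Zariski decomposition.

$(2)$ $\vol{V}(D)=\vol{V'}(D)$ whenever $V,V'\not\subseteq\Bp(D)$ are numerically equivalent subvarieties.

$(3)$ $\vol{C}(D)=\vol{C'}(D)$ whenever $C,C'\not\subseteq\Bp(D)$ are numerically equivalent curves.
\end{theo}

The proof in \cite[Section 3]{Mat13} relies on two theorems of \cite{ELMNP09}: the continuity of the restricted volume and its expression by asymptotic multiplier ideals. It also uses the Ohsawa--Takegoshi extension theorem, Skoda's lemma, and the description of the non-nef locus by minimal multiplicities \cite{Bou04}. Algebraic versions of that description are known, through Kodaira-type vanishing theorems \cite{Nak04}, \cite{ELMNP06} or test ideals \cite{Mus13}. A second proof in \cite[Section 4]{Mat13} goes through a formula for $\vol{V}(D)$ in terms of currents. This formula, obtained independently by Hisamoto \cite{His12}, depends on Fujita approximation for restricted volumes; we neither use it nor reprove it.

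Our purpose is to prove Theorem \ref{main} without any of these results. We keep Matsumura's plan, which is to identify $\vol{V}(D)$ with $(P^d\cdot V)$ under (1), and to compare a general complete intersection curve with one through a chosen point under (3). What changes is the way the estimates are obtained. Under (3), let $P$ be the limit of the normalized moving parts of $|mD|$. Let $p$ be the degree of $P$ on our complete intersection curves, and $v$ the restricted volume of $D$ along them. For every curve $\Gamma\subseteq X$ we show directly that
\begin{equation}\label{chain}
p\ \leq\ v\ \leq\ p+\frac{(P\cdot\Gamma)}{c}
\end{equation}
for some $c>0$, so that $P$ is nef. The first inequality comes from the Hilbert polynomial of a projective curve. The second comes from counting orders of vanishing at one point of $\Gamma$.

Matsumura extended his criterion to transcendental classes, and we prove this extension in Section 4, where the definitions are recalled.

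\begin{theo}[{\cite[Theorem 1.5]{Mat13}}]\label{main2}
For a big class $\alpha\in H^{1,1}(X,\RR)$ with non-K\"ahler locus $E_{nK}(\alpha)$, the following are equivalent.

$(1)$ $\alpha$ has a Zariski decomposition.

$(2)$ $\vol{V}(\alpha)=\vol{V'}(\alpha)$ whenever $V,V'\not\subseteq E_{nK}(\alpha)$ are cohomologous subvarieties.

$(3)$ $\vol{C}(\alpha)=\vol{C'}(\alpha)$ whenever $C,C'\not\subseteq E_{nK}(\alpha)$ are cohomologous curves.
\end{theo}

\begin{rem}
The statement in \cite{Mat13} writes $V\equiv V'$ here too. Since cycles are now paired with transcendental classes, we read this as equality of cohomology classes, as does the proof in \cite[Section 4.3]{Mat13}. For curves the two readings agree.
\end{rem}

\section{Preliminaries}

The proof of Theorem \ref{main} takes for granted only textbook material (see \cite{Har77} and \cite{Laz04}): Bertini's theorem, connectedness of ample divisors, Hilbert polynomials, Serre vanishing, and the following three facts. Ampleness is an open condition on $\RR$-divisors. The sum of a nef and an ample $\RR$-divisor is ample. A big divisor is the sum of an ample and an effective $\QQ$-divisor.

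By openness, if $V\not\subseteq\Bp(D)$, there are $\QQ$-divisors $A$ and $E$ with
\begin{equation}\label{kodaira}
D=A+E,\qquad A\text{ ample},\quad E\geq0,\quad V\not\subseteq\Supp E.
\end{equation}
We write $s_F$ for the canonical section of an effective divisor $F$.

\subsection{Test curves}
Let $H$ be twice a very ample divisor. A \emph{test curve} is a smooth irreducible complete intersection of $n-1$ members of $|H|$; for $n=1$ it is $X$. All test curves have the class $H^{n-1}$.

\begin{lemm}\label{curves}
Let $Z\subsetneq X$ be Zariski closed. Among the test curves not contained in $Z$, there is one missing any given closed subset of codimension at least two, and there is one through any given point $x$.
\end{lemm}

\begin{proof}
For the first claim, intersect general members of $|H|$. For the second, intersect general members through $x$. These members embed $X\setminus\{x\}$ and their differentials span $T_x^*X$, so the successive intersections are smooth, and the last one meets $Z$ in a finite set. In both cases the intersections are connected because $H$ is ample.
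\end{proof}

\subsection{A lower bound for restricted volumes}

\begin{lemm}\label{hilbert}
Let $V$ be a subvariety of dimension $d$. Suppose that $mD=M+F$, where $m>0$ and $F$ is an effective divisor not containing $V$. If $|M|$ has no base point on $V$ and maps $V$ birationally onto its image, then $\vol{V}(D)\geq(M^d\cdot V)/m^d$.
\end{lemm}

\begin{proof}
The image $W$ of $V$ has degree $(M^d\cdot V)$. A form of degree $k$ in the sections of $M$, multiplied by $s_F^k$, is a section of $kmD$. This section vanishes on $V$ only if the form vanishes on $W$. Hence $\dim H^0(X|V,kmD)$ is at least the Hilbert function of $W$, which is $(M^d\cdot V)k^d/d!+O(k^{d-1})$.
\end{proof}

\subsection{Multiplicities along a curve}
The next lemma takes the place of the theory of the non-nef locus. Its proof is the classical device of differentiating a section (compare \cite{ELN96}), and its counterpart for currents is due to Demailly \cite{Dem92}.

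\begin{lemm}\label{mult}
For every curve $\Gamma\subseteq X$ there is a constant $c>0$ such that
\[
\mult_xG\geq-\frac{(G\cdot\Gamma)}{c}
\]
for all effective $\RR$-divisors $G$ and all $x\in\Gamma$.
\end{lemm}

\begin{proof}
Choose an ample divisor $B$ such that $T_X\otimes\OO_X(B)$ is globally generated, and put $c=(B\cdot\Gamma)$. Both sides are linear in $G$, so we may assume that $G$ is a prime divisor. Let $r=\min_{y\in\Gamma}\mult_yG$.

At each $y\in\Gamma$, a local equation $g$ of $G$ has a class in $\mathfrak m_y^r/\mathfrak m_y^{r+1}$, which is a form of degree $r$ on $T_yX$. Its coefficients are Taylor coefficients of $g$, so they are regular in $y$. Multiplying $g$ by a unit $u$ multiplies the form by $u(y)$. These forms therefore define a section $\sigma$ of $(\Sym^r\Omega_X^1\otimes\OO_X(G))|_\Gamma$, and $\sigma(y)\neq0$ for some $y$ by the choice of $r$.

Take a global section $\xi$ of $T_X\otimes\OO_X(B)$ such that the form $\sigma(y)$ does not vanish at $\xi(y)$. Evaluating $\sigma$ on $\xi$ gives a nonzero section of $\OO_\Gamma(G+rB)$. Thus $(G\cdot\Gamma)+rc\geq0$, and $r\leq\mult_xG$.
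\end{proof}

\section{Zariski decompositions of big divisors}

\subsection{The case of a nef positive part}
We begin with a direct proof of the formula in \cite[Corollary 3.3]{Mat13}. We squeeze $P$ between ample $\QQ$-divisors.

\begin{prop}\label{nef}
If $D=P+N$ is a Zariski decomposition and $V\not\subseteq\Bp(D)$ has dimension $d$, then $\vol{V}(D)=(P^d\cdot V)$.
\end{prop}

\begin{proof}
Take $A$ and $E$ as in \eqref{kodaira}. For sufficiently divisible $k$, the system $|kA|$ is free and $|kA|+kE\subseteq|kD|$. So \eqref{fixed} gives $N\leq E$. In particular $V\not\subseteq\Supp N$.

For $0<t<1$, the divisor $D-((1-t)N+tE)=(1-t)P+tA$ is ample. Hence there are effective $\QQ$-divisors $F$, supported in $\Supp E$ and arbitrarily close to $N$, for which $D-F$ is ample. Lemma \ref{hilbert}, applied to a very ample multiple of $D-F$, gives $\vol{V}(D)\geq((D-F)^d\cdot V)$. Letting $F\to N$, we get $\vol{V}(D)\geq(P^d\cdot V)$.

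For the opposite inequality, fix a rational $t>0$. Take a $\QQ$-divisor $0\leq F\leq N$ so close to $N$ that $Q=D-F+tA$ is ample. Choose $m$ with $mF$ integral and $mtA$ very ample, and a section $a$ of $mtA$ with $a|_V\neq0$. Write $k=qm+r$ with $0\leq r<m$. By \eqref{fixed}, every section of $kD$ is divisible by $s_{mF}^q$. So multiplication by $(a/s_{mF})^q$ is an injection
\[
H^0(X|V,kD)\hookrightarrow H^0(V,\OO_V(qmQ+rD)).
\]
As $Q$ is ample, the target has dimension $(Q^d\cdot V)k^d/d!+O(k^{d-1})$. Hence $\vol{V}(D)\leq(Q^d\cdot V)$. Now let $F\to N$ and then $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{nef} shows that (1) implies (2), and (3) is a special case of (2). Assume (3).

Fix $\QQ$-divisors $A$ ample and $E$ effective with $D=A+E$, and an integer $m_0>0$ with $m_0A$ very ample. For multiples $m$ of $m_0$, let $F_m$ be the fixed divisor of $|mD|$. Then $F_m\leq mE$ and $F_{\ell m}\leq\ell F_m$. So, as $m$ runs through the large factorials, $F_m/m$ decreases to an $\RR$-divisor $N$ with $0\leq N\leq E$. This divisor satisfies \eqref{fixed}: if $G\in|kD|$ and $m$ is a large factorial, then $(m/k)G\geq F_m\geq mN$. It remains to show that $P:=D-N$ is nef.

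Put $p=(P\cdot H^{n-1})$. Since $\Bp(D)\subseteq\Supp E$, condition (3) says that $\vol{C}(D)$ takes one value $v$ on all test curves $C\not\subseteq\Supp E$. We prove the two inequalities in \eqref{chain}.

\medskip
\noindent\textbf{Step 1: a curve missing the base points.}
Put $M_m=mD-F_m$. The system $|M_m|$ contains $|mA|+(mE-F_m)$, so it embeds $X\setminus\Supp E$. Its base locus has codimension at least two, so by Lemma \ref{curves} some test curve $C\not\subseteq\Supp E$ misses it. Lemma \ref{hilbert} gives $v\geq(M_m\cdot H^{n-1})/m$. The curve depends on $m$, but $v$ does not. In the limit we obtain $v\geq p$.

\medskip
\noindent\textbf{Step 2: a curve through a given point.}
Let $\Gamma$ be any curve in $X$. Take $c$ from Lemma \ref{mult} and put $\delta=-(P\cdot\Gamma)/c$. Choose a point $x\in\Gamma$ and a test curve $C\not\subseteq\Supp E$ through $x$.

Let $s$ be a section of $kD$ with $s|_C\neq0$. The $\RR$-divisor $G=\mathrm{div}(s)-kN$ is effective, is numerically equivalent to $kP$, and does not contain $C$ in its support. Writing $(G\cdot C)_x$ for the local intersection number, we get from Lemma \ref{mult}
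\[
k\delta\leq\mult_xG\leq(G\cdot C)_x\leq(G\cdot C)=kp.
\]
Such an $s$ exists for $k=m_0$, so $\delta\leq p$. Moreover
\[
\ord_x(s|_C)=(G\cdot C)_x+k(N\cdot C)_x
\]
lies in an interval of length $k(p-\delta)$ which does not depend on $s$. The dimension of a space of sections on $C$ equals the number of distinct orders of vanishing at $x$ of its nonzero elements. Therefore
\[
\dim H^0(X|C,kD)\leq k(p-\delta)+1\qquad\text{for all }k>0,
\]
and $v\leq p-\delta$.

\medskip
The two steps give $\delta\leq0$, that is, $(P\cdot\Gamma)\geq0$. Hence $P$ is nef. \qed

\begin{rem}
The count in Step 2 is the one-dimensional case of the counting behind Okounkov bodies \cite{LM09}. Sections 2 and 3 use neither characteristic zero nor very general choices, so they prove Theorem \ref{main} over every algebraically closed field.
\end{rem}

\section{Zariski decompositions of transcendental classes}

This section is not needed for Theorem \ref{main}. Its comparison of curves is close to that of \cite[Section 4.3]{Mat13}. For the formula in Proposition \ref{nef2}, see \cite[Section 4.2]{Mat13} and the later work of Collins and Tosatti \cite[Sections 2 and 6]{CT22}.

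\subsection{Currents and restricted volumes}
All currents below are closed, real and of type $(1,1)$, and $\nu(T,x)$ denotes the Lelong number. A current has \emph{analytic singularities}, with coefficient $b>0$, if its local potentials have the form $\frac b2\log\sum_j|f_j|^2$ plus a smooth function, where the $f_j$ are local generators of a coherent ideal sheaf. Such a current is smooth exactly where its Lelong number vanishes.

Let $\alpha$ be a big class. Besides resolution of singularities and Siu's decomposition, we use three standard results, none of which concerns restricted volumes.

\smallskip
(a) \emph{Regularization} (\cite{Dem92}; see \cite[Theorem 2.1]{Bou04}). Let $\omega$ be a K\"ahler form, and let $T\geq\gamma$ with $\gamma$ a smooth form. For each $\varepsilon>0$, the class of $T$ contains a current $T'\geq\gamma-\varepsilon\omega$ with analytic singularities such that $\nu(T',x)\leq\nu(T,x)$ for all $x$.

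(b) The class $\alpha$ contains a K\"ahler current $S$ with analytic singularities whose singular locus is $E_{nK}(\alpha)$ \cite[Theorem 3.17]{Bou04}. We fix $S$ and a K\"ahler form $\omega\leq S$.

(c) Among the positive currents in $\alpha$ there is one, $T_{\min}$, which has the least Lelong number at every point. The divisorial part $N$ of its Siu decomposition is the negative part of $\alpha$ \cite[Section 2.8 and Proposition 3.6]{Bou04}.
\smallskip

Thus $\Supp N\subseteq E_{nK}(\alpha)$, and $T-[N]\geq0$ for every positive $T\in\alpha$. Put $P=\alpha-\{N\}$. By definition, $\alpha$ has a \emph{Zariski decomposition} if $P$ is nef, that is, if $P$ contains a smooth form $\geq-\varepsilon\omega$ for every $\varepsilon>0$.

Let $V\not\subseteq E_{nK}(\alpha)$ be a subvariety of dimension $d$. Call $T\in\alpha$ \emph{admissible} for $V$ if it is positive and has analytic singularities along a set not containing $V$. Let $I(T,V)$ be the integral of $T^d$ over the part of $V_{\reg}$ where $T$ is smooth; this is $\int_{V_{\reg}}(T|_{V_{\reg}})_{\mathrm{ac}}^d$. The restricted volume of \cite[Definition 1.4]{Mat13} is
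\[
\vol{V}(\alpha):=\sup\{I(T,V)\mid T\text{ admissible for }V\}.
\]
For an admissible $T$, take a projective resolution $f\colon W\to V$ on which the ideal of $T$ becomes invertible. The Poincar\'e--Lelong formula gives
\begin{equation}\label{resolve}
f^*(T-[N])=\beta+[G],\qquad I(T,V)=\int_W\beta^d,
\end{equation}
with $\beta$ a smooth form and $G$ an $\RR$-divisor. Since $T-[N]\geq0$, we have $\beta\geq0$ and $G\geq0$.

\begin{prop}\label{nef2}
If $P$ is nef, then $\vol{V}(\alpha)=(P^d\cdot V)$.
\end{prop}

\begin{proof}
In \eqref{resolve} both $f^*P$ and $\{\beta\}$ are nef, so
\[
(P^d\cdot V)-I(T,V)=\sum_{i=0}^{d-1}\bigl((f^*P)^i\cdot\{\beta\}^{d-1-i}\cdot G\bigr)\geq0.
\]

Conversely, fix $0<t<1$ and let $b$ be the coefficient of $S$. Take an effective $\RR$-divisor $F$ close to $(1-t)N$, with the same support and with coefficients in $tb\,\QQ$. Since $(1-t)P+t\{\omega\}$ is a K\"ahler class, the nearby class $(1-t)\alpha-\{F\}+t\{\omega\}$ contains a K\"ahler form $\omega'$. The current
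\[
T=\omega'+[F]+t(S-\omega)\in\alpha
\]
satisfies $T\geq\omega'$ and is smooth outside $E_{nK}(\alpha)$. It has analytic singularities by the choice of the coefficients of $F$. Hence $\vol{V}(\alpha)\geq(\{\omega'\}^d\cdot V)$. Let $F\to(1-t)N$ and then $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By Proposition \ref{nef2}, we only have to deduce (1) from (3). Put $p=(P\cdot H^{n-1})$, and let $v$ be the common value of $\vol{C}(\alpha)$ on the test curves $C\not\subseteq E_{nK}(\alpha)$.

\medskip
\noindent\textbf{Step 1.}
Let $E$ be the divisorial part of $S$. For $0<t<1$, apply (a) to $(1-t)T_{\min}+tS\geq t\omega$ with $\varepsilon=t$. We obtain a positive current $T\in\alpha$ with analytic singularities which is smooth outside $E_{nK}(\alpha)$ and whose divisorial part $F$ satisfies $F\leq N+tE$. The current $T-[F]$ is smooth outside a Zariski closed set of codimension at least two. A test curve $C\not\subseteq E_{nK}(\alpha)$ missing that set gives
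\[
v\geq I(T,C)=\bigl((\alpha-\{F\})\cdot C\bigr)\geq p-t(E\cdot H^{n-1}).
\]
Hence $v\geq p$.

\medskip
\noindent\textbf{Step 2.}
Put $R=T_{\min}-[N]$, a positive current in $P$. Given $x\in X$, take a test curve $C\not\subseteq E_{nK}(\alpha)$ through $x$. If $T$ is admissible for $C$, then \eqref{resolve} holds with $W=C$, and $I(T,C)=p-\deg G$. Lelong numbers do not decrease under restriction, so
\[
\deg G\geq\nu\bigl((T-[N])|_C,x\bigr)\geq\nu(T-[N],x)\geq\nu(R,x).
\]
Hence $v\leq p-\nu(R,x)$.

\medskip
By the two steps, all Lelong numbers of $R$ vanish. The currents $R'\geq-\varepsilon\omega$ in $P$ provided by (a) are then smooth, so $P$ is nef. \qed

\end{document}
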